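\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Pd}{\mathbb{P}\nabla\!\cdot}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Pin}{\mathcal{P}^{\rm in}}
\newcommand{\Pout}{\mathcal{P}^{\rm out}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\bQ}{\overline{Q}}
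\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[From Landau-de Gennes to Ericksen-Leslie for general data]
{From Landau-de Gennes theory to Ericksen-Leslie theory for general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Ericksen-Leslie system from the Beris-Edwards system in $\R^3$ for ill-prepared data of class $H^1\times H^2$, with four elastic constants and any value of the alignment parameter $\xi$. The convergence holds up to the first singular time of the limit, with optimal rates. When $\xi\neq0$, an initial layer changes the velocity by an amount of order one, which we compute.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid whose molecules have a preferred local orientation. The Ericksen-Leslie theory \cite{E,Les} records this orientation by a unit vector. The Landau-de Gennes theory uses a symmetric traceless matrix, which also measures the degree of order, and its dynamics is commonly described by the Beris-Edwards system \cite{BE}. The vector theory is expected to arise from the tensor theory when the elastic constants are small. For minimizers this was proved by Majumdar-Zarnescu \cite{MZ}.

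Wang-Zhang-Zhang \cite{WZZ} justified the limit for the Beris-Edwards system with three elastic constants and any alignment parameter $\xi$. They assume that the limit solution lies in $H^{20}$, and that the data agree with a Hilbert expansion up to an error $O(\ve^3)$. Their method has been extended to the Qian-Sheng model \cite{LW,LWZ}. Feng-Hong-Mei \cite{FHM} treated exactly uniaxial data in $H^1\times H^2$ and a modified energy with four elastic constants. For $\xi=0$ they proved convergence, without a rate, up to the maximal existence time, and they left the case $\xi\ne0$ open. In two dimensions, Xin-Zhang \cite{XZ} obtained convergence to a weak solution for small $\xi$ and one elastic constant. In all these works the initial tensor is uniaxial with the equilibrium degree of order, at least asymptotically.

In this paper we remove that preparation of the data, settle the case $\xi\neq0$ in $H^1\times H^2$, and determine the rate of convergence. We begin by recalling the two models.

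\subsection{Landau-de Gennes theory}

Let $\BQ$ be the space of symmetric traceless $3\times3$ matrices. The energy density is $\ve^{-1}F_b+F_e$, where $0<\ve\le1$ and
\begin{align*}
F_b&=-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\\
F_e&=\frac12\big(L_1|\na Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}+L_4Q_{ij}Q_{kl,i}Q_{kl,j}\big).
\end{align*}
We write $\mu(Q)\in\BQ$ for the variational derivative of $\int F_e\,dx$, and
\[
J(Q)=-aQ-b\Big(Q^2-\frac13|Q|^2I\Big)+c|Q|^2Q
\]
for the gradient of $F_b$. With the molecular field $H=-\mu(Q)-\ve^{-1}J(Q)$, the Beris-Edwards system reads
\begin{equation}\label{BE}
\begin{aligned}
&v_t+v\cdot\na v+\na p=\na\cdot\big(\eta D-S_Q(H)+QH-HQ+\sigma^d\big),\qquad \na\cdot v=0,\\
&Q_t+v\cdot\na Q+Q\Omega-\Omega Q=\Gamma^{-1}H+S_Q(D).
\end{aligned}
\end{equation}
Here $D=D(v)$ and $\Omega$ are the symmetric and antisymmetric parts of $\na v$, and
\[
S_Q(X)=\xi\Big(XQ+QX+\frac23X-2(Q:X)\big(Q+\tfrac13I\big)\Big),\qquad
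\sigma^d_{ij}=-\frac{\pa F_e}{\pa Q_{kl,j}}Q_{kl,i}.
\]
We set
\begin{align*}
\CN&=\big\{s(n\otimes n-\tfrac13I):n\in\mathbb S^2\big\},& s&=\frac{b+\sqrt{b^2+24ac}}{4c},\\
\CO&=\big\{Q\in\BQ: L_0I+L_4Q>0\big\},& L_0&=\min\big\{L_1,L_1+\tfrac23(L_2+L_3)\big\},
\end{align*}
and assume throughout that
\begin{equation}\label{ass}
b,c,\eta,\Gamma>0,\qquad b^2+27ac>0,\qquad \xi\in\R,\qquad \CN\subset\CO.
\end{equation}
The second condition is the nematic regime, in which $F_b$ is minimal on $\CN$. The set $\CO$ is the region where $F_e$ is strongly elliptic. If $L_4=0$, the last condition says that $L_0>0$, and then $\CO=\BQ$. This is weaker than the assumption $L_1>0$, $L_1+L_2+L_3>0$ of \cite{WZZ}.

\subsection{Ericksen-Leslie theory}

The unknowns are a velocity $u$ and a director $n\in\mathbb S^2$, which satisfy
\begin{equation}\label{EL}
u_t+u\cdot\na u+\na p=\na\cdot(\sigma^L+\sigma^E),\quad \na\cdot u=0,\quad
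n\times(h-\gamma_1N-\gamma_2Dn)=0.
\end{equation}
Here $D$ and $\Omega$ are formed from $u$, $N=n_t+u\cdot\na n-\Omega n$, and
\[
\sigma^L=\alpha_1(n\cdot Dn)n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4D+\alpha_5Dn\otimes n+\alpha_6n\otimes Dn.
\]
The field $h=-\delta E_F/\delta n$ and the stress $\sigma^E_{ij}=-(\pa E_F/\pa n_{k,j})n_{k,i}$ come from the Oseen-Frank energy
\[
E_F=\frac{k_1}2(\na\cdot n)^2+\frac{k_2}2(n\cdot\na\times n)^2+\frac{k_3}2|n\times(\na\times n)|^2
+\frac{k_2+k_4}2\big(\tr(\na n)^2-(\na\cdot n)^2\big).
\]
The coefficients that arise from \eqref{BE} are
\begin{equation}\label{coef}
\begin{gathered}
k_2=2L_1s^2-\tfrac23L_4s^3,\quad k_1=k_2+(L_2+L_3)s^2,\quad k_3=k_1+2L_4s^3,\quad k_4=L_3s^2,\\
\gamma_1=2\Gamma s^2,\quad \gamma_2=-\tfrac23\Gamma\xi s(2+s),\quad
\alpha_2=\tfrac12(\gamma_2-\gamma_1),\quad \alpha_3=\tfrac12(\gamma_2+\gamma_1),\\
\alpha_1=-\tfrac23\Gamma\xi^2s^2(3-2s)(1+2s),\quad \alpha_4=\eta+\tfrac49\Gamma\xi^2(1-s)^2,\\
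\alpha_5=\tfrac13\Gamma\xi^2s(4-s)-\tfrac12\gamma_2,\quad \alpha_6=\tfrac13\Gamma\xi^2s(4-s)+\tfrac12\gamma_2.
\end{gathered}
\end{equation}
For $L_4=0$ they were found in \cite{WZZ}; we number the $\alpha_i$ as in \cite{XZ}. The pressure is always eliminated by the Leray projection $\mathbb P$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{EL}--\eqref{coef} with $(u,\na n)\in L^\infty(0,T;H^1)$. By Proposition \ref{prop:exist} below, every datum in this class generates a unique strong solution up to a maximal time $T^*\in(0,\infty]$.

\subsection{Main result: the limit for general initial data}

Let $\phi_\tau$ be the flow of the ordinary differential equation $\Gamma\,dQ/d\tau=-J(Q)$, and let $\CU$ be the set of tensors whose orbit converges to a point of $\CN$. For $Q\in\CU$ we define
\begin{equation}\label{Sigma}
\pi(Q)=\lim_{\tau\to\infty}\phi_\tau(Q),\qquad
\Sigma(Q)=\int_0^\infty S_{\phi_\tau(Q)}\big(J(\phi_\tau(Q))\big)\,d\tau.
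\end{equation}
We will see that $\CU$ is open, and that the director of $\pi(Q)$ is the leading eigenvector of $Q$. If $a\ge0$, then $\CU$ consists of all tensors whose largest eigenvalue is simple. A compact set $\CK_0$ is called \emph{admissible} if $\CN\subset\CK_0\subset\CU\cap\CO$ and $\phi_\tau(\CK_0)\subset\CK_0$ for $\tau\ge0$. We write $X^j=H^j\times H^{j+1}$.

\begin{theorem}\label{thm:main}
Assume \eqref{ass}. Let $m\ge1$ be an integer and $j=\max\{m-2,0\}$. Let $(v_0^\ve,Q_0^\ve)$ be initial data such that $\na\cdot v_0^\ve=0$, $Q_0^\ve$ takes values in a fixed admissible set $\CK_0$, and
\begin{equation}\label{data}
\|v_0^\ve\|_{H^m}+\|\na Q_0^\ve\|_{H^m}+\|\dist(Q_0^\ve,\CN)\|_{L^2}\le E_0.
\end{equation}
Let $(u,n)$ be a strong solution on $[0,T]$, put $q=s(n\otimes n-\frac13I)$, and suppose that
\begin{equation}\label{match}
d_\ve:=\big\|\big(v_0^\ve+\Pd\Sigma(Q_0^\ve)-u(0),\ \pi(Q_0^\ve)-q(0)\big)\big\|_{X^j}\to0\quad\text{as }\ve\to0.
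\end{equation}
Define
\[
\bQ^\ve(t,x)=\phi_{t/\ve}(Q_0^\ve(x)),\qquad \tv^\ve=u-\Pd\Sigma(\bQ^\ve),\qquad \tQ^\ve=q+\bQ^\ve-\pi(\bQ^\ve).
\]
Then there are $\ve_0,C>0$ such that for $\ve<\ve_0$ the system \eqref{BE} has a unique solution $(v^\ve,Q^\ve)$ on $[0,T]$ in the class of Lemma \ref{lem:local}, and
\begin{gather}
\|(v^\ve,\na Q^\ve)\|_{L^\infty(0,T;H^m)\cap L^2(0,T;H^{m+1})}\le C,\label{bound}\\
\|(v^\ve-\tv^\ve,Q^\ve-\tQ^\ve)\|_{L^\infty(0,T;X^j)\cap L^2(0,T;X^{j+1})}\le
\begin{cases}C(d_\ve+\sqrt\ve),&m=1,\\ C(d_\ve+\ve),&m\ge2.\end{cases}\label{rate}
\end{gather}
Moreover, for each $t_0\in(0,T)$, $(v^\ve,Q^\ve)\to(u,q)$ uniformly on $[t_0,T]\times\R^3$, together with all space and time derivatives.
\end{theorem}

The layer terms $(\tv^\ve-u,\tQ^\ve-q)$ are $O(e^{-\gamma t/\ve})$ in $X^m$ for some $\gamma>0$. They vanish if $Q_0^\ve$ takes values in $\CN$. The next result shows that the term $\Sigma$ in \eqref{match} is necessary, and that both rates in \eqref{rate} are optimal.

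\begin{proposition}\label{prop:sharp}
{\rm(i)} For every $\xi\ne0$ there is a smooth datum, independent of $\ve$, with $v_0=0$ and $\pi(Q_0)$ constant, such that $\lim_{\ve\to0}v^\ve(t)\neq0$ for all small $t>0$.

{\rm(ii)} Let $L_4=0$ and $v_0=0$. Let $Q_0:\R^3\to\CN$ be smooth, nonconstant, and constant outside a ball. Then $\liminf_{\ve\to0}\ve^{-1}\|Q^\ve-q\|_{L^2(0,T;L^2)}>0$ for $0<T<T^*$.

{\rm(iii)} Let $\xi=L_2=L_3=L_4=0$. There are data as in Theorem \ref{thm:main}, with $m=1$ and $d_\ve=0$, such that $\liminf_{\ve\to0}\ve^{-1/2}\|Q^\ve-\tQ^\ve\|_{L^\infty(0,T;H^1)}>0$.
\end{proposition}

\begin{remark}
Take $a\ge0$ and $L_4=0$, as in \cite{WZZ}. Then every compact subset of $\CU$ lies in an admissible set. Thus the theorem applies, with $d_\ve=0$ and any $T<T^*$, to \emph{every} fixed datum $(v_0,Q_0)$ satisfying \eqref{data} for which the largest eigenvalue of $Q_0(x)$ is simple at each point. The limit starts from the leading eigenvector of $Q_0$ and from the velocity
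\[
u(0)=v_0+\Pd\Sigma(Q_0).
\]
\end{remark}

\begin{remark}
The data of \cite{WZZ} satisfy our hypotheses with $m=2$ and $d_\ve=O(\ve)$. For those data \cite{WZZ} also gives the higher terms of the expansion, which we do not study. We make no claim beyond the time $T^*$, or for data with defects, where the leading eigenvalue is multiple.
\end{remark}

\begin{remark}
Apart from the values of the $k_i$, the proof uses only that $F_e$ is a quadratic form in $\na Q$ with coefficients smooth in $Q$, and the inequality \eqref{coer}. It therefore applies to the quartic elastic energy of \cite{FHM}, with the limit written as \eqref{limit}. The case $m=1$, $Q_0\in\CN$ shows that \cite[Theorem 3]{FHM} holds for all $\xi$.
\end{remark}

We end the introduction with an outline of the proof. It uses no Hilbert expansion. The first point is that the variables
\[
u^\ve=v^\ve+\Pd\Sigma(Q^\ve),\qquad q^\ve=\pi(Q^\ve)
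\]
satisfy equations that contain no negative power of $\ve$. These equations are \eqref{EL} up to an error controlled by $Q^\ve-\pi(Q^\ve)$. Fast relaxation to a manifold of equilibria, followed by slow motion along it, was described by Rubinstein-Sternberg-Keller \cite{RSK}. The use of the limit map $\pi$ to remove a large drift is also known, see Katzenberger \cite{K}. Here the stress is singular as well, and $\Sigma$ removes it.

The main difficulty is the bound \eqref{bound}, because the initial energy is of order $\ve^{-1}$ and $F_b$ is not convex. We write $F_b-\min F_b=\frac12|G|^2$ with a quadratic polynomial $G$, and include the term
\[
\frac1{2\ve}\big\|\na^m\big(G(Q^\ve)-G(\bQ^\ve)\big)\big\|_{L^2}^2
\]
in the energy. It is nonnegative and vanishes initially. It also preserves the cancellation between the stress and the stretching terms used in \cite{PZ,WZZ}. As in \cite{HLX,FHM}, the nonlinear terms are controlled through smallness in the critical space $L^3$. We recover this smallness from the convergence itself by a continuity argument.

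\medskip
\noindent{\bf Notations.} All function spaces are over $\R^3$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$, and $X:Y=X_{ij}Y_{ij}$, $(\na v)_{ij}=\pa_jv_i$, $(\na\cdot\sigma)_i=\pa_j\sigma_{ij}$. A prime denotes the differential with respect to $Q$, and a star the adjoint. For a pair $(v,Q)$ we put $U=(v,\na Q)$. The letters $F,F_1,F_2$ denote smooth tensor-valued functions that may change from line to line.

\section{Critical points and the bulk flow}

\subsection{The bulk energy}

Recall that $2cs^2-bs-3a=0$. The condition $b^2+27ac>0$ is equivalent to $3cs>b$, so we may define $G:\BQ\to\BQ\times\R$ by
\[
G(Q)=\Big(\sqrt{\tfrac bs}\,\big(Q^2-\tfrac13|Q|^2I-\tfrac s3Q\big),\ \sqrt{\tfrac{3cs-b}{6s}}\,\big(|Q|^2-\tfrac23s^2\big)\Big).
\]

\begin{lemma}\label{lem:G}
The map $G$ vanishes on $\CN$, and $J(Q)=G'(Q)^*G(Q)$.
\end{lemma}

\begin{proof}
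The first claim follows by substitution. Since $\tr Q^4=\frac12|Q|^4$ on $\BQ$,
\[
\big|Q^2-\tfrac13|Q|^2I-\tfrac s3Q\big|^2=\tfrac16|Q|^4-\tfrac{2s}3\tr Q^3+\tfrac{s^2}9|Q|^2.
\]
Using the equation for $s$, we find that $\frac12|G|^2-F_b$ is constant.
\end{proof}

At $q=s(n\otimes n-\frac13I)$, the tangent and normal spaces of $\CN$ are
\[
\BQ_n^{\rm in}=\{n\otimes\zeta+\zeta\otimes n:\zeta\perp n\},\qquad \BQ_n^{\rm out}=\{X\in\BQ:Xn\in\R n\}.
\]
Let $\Pin_q,\Pout_q$ be the orthogonal projections onto them. By direct computation (see also \cite[Section 2]{WZZ}), $J'(q)$ vanishes on $\BQ_n^{\rm in}$. It is multiplication by $\frac13s(4cs-b)$ on $\R q$, and by $bs$ on $\{X:Xn=0\}$. Hence it is positive definite on $\BQ_n^{\rm out}$.

\subsection{The gradient flow of $F_b$}

\begin{proposition}\label{prop:flow}
The set $\CU$ is open. Each $Q\in\CU$ has a simple largest eigenvalue, with unit eigenvector $n$, and $\pi(Q)=s(n\otimes n-\frac13I)$. There is $\gamma>0$ such that for each compact $\CK\subset\CU$ and each $i\ge0$,
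\begin{equation}\label{decay}
\sup_{\CK}|\pa_Q^i(\phi_\tau-\pi)|\le C(\CK,i)e^{-\gamma\tau},\qquad\tau\ge0.
\end{equation}
If $a\ge0$, every tensor with simple largest eigenvalue belongs to $\CU$.
\end{proposition}

\begin{proof}
Forward orbits are bounded because $F_b$ is coercive. A diagonal matrix stays diagonal under the flow, and its eigenvalues satisfy
\begin{equation}\label{gap}
\Gamma\frac d{d\tau}(\lambda_1-\lambda_2)=(\lambda_1-\lambda_2)(a-b\lambda_3-c|Q|^2)
\end{equation}
and the permuted equations. So the eigenvectors, and the equalities and strict inequalities among the eigenvalues, are preserved. This identifies $\pi$.

Fix $e\in\mathbb S^2$. Near a point of $\CU$ we can choose a rotation $O(Q)$, smooth in $Q$, which maps $e$ to the leading eigenvector. Then $O^TQO\in\BQ_e^{\rm out}$ and $\phi_\tau(Q)=O\phi_\tau(O^TQO)O^T$. The space $\BQ_e^{\rm out}$ is invariant, and in it $q_e=s(e\otimes e-\frac13I)$ is a linearly stable equilibrium. Its basin is open in $\BQ_e^{\rm out}$, so $\CU$ is open. Let $\gamma>0$ be smaller than the least eigenvalue of $\Gamma^{-1}J'(q_e)$ on $\BQ_e^{\rm out}$. On compact subsets of this basin, $\phi_\tau-q_e$ and its first derivative are $O(e^{-\gamma\tau})$. Each higher derivative solves the linearized equation with a source made of products of at least two lower derivatives. By induction it is $O(e^{-\gamma\tau})$ too. This proves \eqref{decay}.

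Now let $a\ge0$ and $\lambda_1>\lambda_2\ge\lambda_3$. By \cite[Proposition 2.1]{WZZ}, the zeros of $J$ outside $\CN$ are $0$ and $s_-(n\otimes n-\frac13I)$, where $s_-\le0$ is the other root of $2cs^2-bs-3a$. Only finitely many zeros are diagonal, so the orbit converges to one of them. If the limit is not in $\CN$, then $\lambda_1-\lambda_2\to0$. But the last factor in \eqref{gap} is eventually positive. Indeed, it tends to $-bs_->0$ if the limit is nonzero, and it is at least $b|Q|/\sqrt6-c|Q|^2$ near $0$. This is a contradiction.
\end{proof}

By \eqref{decay}, the union of $\CN$ and the forward orbits of a compact subset of $\CU$ is compact in $\CU$. When convenient, we cut off smooth functions on $\CU$ outside a neighborhood of such a set and regard them as defined on $\BQ$.

\begin{lemma}\label{lem:B}
Let $f$ be smooth on $\CU$ and vanish on $\CN$. Then $f=B_fJ=(B_fG'^*)G$ with $B_f$ smooth on $\CU$. If $Q_0$ satisfies \eqref{data} and takes values in a compact subset of $\CU$, then
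\begin{equation}\label{layer}
\|f(\phi_\tau(Q_0))\|_{H^{m+1}}\le Ce^{-\gamma\tau},\qquad \|\na\phi_\tau(Q_0)\|_{H^m}\le C.
\end{equation}
The function $\Sigma$ is smooth on $\CU$ and vanishes on $\CN$. For $Q\in\CU$ and $q\in\CN$,
\begin{gather}
\pi'(Q)J(Q)=0,\qquad \Sigma'(Q)J(Q)=\Gamma S_Q(J(Q)),\label{cancel}\\
\pi'(q)=\Pin_q,\qquad \Sigma'(q)=\Gamma S_q\Pout_q.\label{onN}
\end{gather}
\end{lemma}

\begin{proof}
The semigroup property gives, for any smooth $f$,
\begin{equation}\label{semi}
\Gamma\pa_\tau(f\circ\phi_\tau)(Q)=-(f\circ\phi_\tau)'(Q)J(Q).
\end{equation}
If $f$ vanishes on $\CN$, then by \eqref{decay} $f\circ\phi_\tau$ and all its derivatives are $O(e^{-\gamma\tau})$, locally uniformly. Integrating \eqref{semi}, we may take $B_f=\Gamma^{-1}\int_0^\infty(f\circ\phi_\tau)'d\tau$. Also $|f(\phi_\tau(Q))|\le Ce^{-\gamma\tau}\dist(Q,\CN)$ on compact sets, and \eqref{layer} follows by the chain rule.

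The choice $f(Q)=S_Q(J(Q))$ gives the smoothness of $\Sigma$ and the second identity in \eqref{cancel}. The first follows from $\pi\circ\phi_\tau=\pi$. Differentiating \eqref{cancel} at $q$ gives \eqref{onN} on the range of $J'(q)$, which is the normal space. On the tangent space \eqref{onN} holds because $\pi$ is the identity and $\Sigma=0$ on $\CN$.
\end{proof}

\subsection{The elastic operator and local solvability}

Write $F_e=\frac12A(Q)\na Q:\na Q$ with $A(Q)$ symmetric, and let $\CL_QX=-\na\cdot(A(Q)\na X)$ for $\BQ$-valued $X$. Then
\[
\mu(Q)=\CL_QQ+F(Q)[\na Q,\na Q].
\]
For $X\in\BQ$ and $\kappa\in\R^3$ we have $|X\kappa|^2\le\frac23|X|^2|\kappa|^2$. Applying Plancherel's theorem to the terms with $L_1,L_2,L_3$, we obtain
\begin{equation}\label{coer}
\la A(Q)\na X,\na X\ra\ge\int(L_0\delta_{ij}+L_4Q_{ij})\pa_iX:\pa_jX\,dx\ge c_0\|\na X\|^2
\end{equation}
whenever $Q$ takes values in a compact set $\CK\subset\CO$. Since $\la\CL_QX,-\Delta X\ra=\la\pa_l(A(Q)\na X),\na\pa_lX\ra$, it follows that
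\begin{equation}\label{coer2}
\la\CL_QX,-\Delta X\ra\ge\frac{c_0}2\|\na^2X\|^2-C(\CK)\big\||\na Q||\na X|\big\|^2.
\end{equation}

We will use the Moser estimate $\|\na F(Q)\|_{H^i}\le C(F,\|Q\|_{L^\infty})\|\na Q\|_{H^i}$, and the following standard inequalities, valid for $i\ge2$, $0\le l\le i$ and $1\le|\alpha|\le i$:
\begin{equation}\label{prod}
\|f_1f_2\|_{H^l}\le C\big(\|f_1\|_{L^\infty}+\|\na f_1\|_{H^{i-1}}\big)\|f_2\|_{H^l},\quad
\|[\pa^\alpha,f_1]f_2\|\le C\|\na f_1\|_{H^i}\|f_2\|_{H^{|\alpha|-1}}.
\end{equation}

Define a linear map $K_Q$ from traceless matrices to $\BQ$ by $K_Q\na v=S_Q(D)+\Omega Q-Q\Omega$. Its adjoint is $K_Q^*X=S_Q(X)+XQ-QX$. Then \eqref{BE} becomes
\begin{equation}\label{BE2}
v_t=\Pd\Big(\sigma(v,Q)+\frac1\ve K_Q^*J(Q)\Big),\qquad Q_t=R(v,Q)-\frac1{\Gamma\ve}J(Q),
\end{equation}
where
\[
\sigma=\eta D+K_Q^*\mu(Q)+\sigma^d-v\otimes v,\qquad R=K_Q\na v-v\cdot\na Q-\Gamma^{-1}\mu(Q).
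\]

\begin{lemma}\label{lem:local}
Fix $\ve$ and $m\ge1$. Let $(v_0,Q_0)$ satisfy \eqref{data} and $\na\cdot v_0=0$, with $Q_0$ in a compact subset of $\CO$. Then \eqref{BE2} has a unique maximal solution on an interval $[0,T_\ve)$ such that, on compact subintervals,
\[
(v,Q-Q_0)\in C_tX^m,\qquad U\in L^2_tH^{m+1},
\]
and $Q$ stays in a compact subset of $\CO$. We call it an $H^m$ solution. If $T_\ve<\infty$, then either $U\notin L^\infty(0,T_\ve;H^m)\cap L^2(0,T_\ve;H^{m+1})$, or $Q$ leaves every compact subset of $\CO$.
\end{lemma}

\begin{proof}
This is the usual quasilinear argument. With $K=K_{Q_0}$ and $\CL=\CL_{Q_0}$, consider
\[
w_t=\Pd(\eta D(w)+K^*\CL P+f_1),\qquad P_t=K\na w-\Gamma^{-1}\CL P+f_2.
\]
Apply $\pa^\alpha$ with $|\alpha|\le m$, and test with $\pa^\alpha w$ and $(\CL+1)\pa^\alpha P$. The leading coupling terms cancel, and \eqref{coer2} bounds $\na^2\pa^\alpha P$ by $\CL\pa^\alpha P$ up to lower order terms. The commutators are at most $C\|(w,P)\|_{X^m}^{1/2}\|(w,P)\|_{X^{m+1}}^{1/2}$ in $L^2$. Hence, on $[0,T]$ with $T\le1$,
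\[
\|(w,P)\|_{C_tX^m\cap L^2_tX^{m+1}}\le C\big(\|(w,P)(0)\|_{X^m}+\|(f_1,f_2)\|_{L^2_tH^m}\big).
\]
The same bound holds along the linear homotopy from $(K,A)$ to $(0,\mathrm{Id})$, which ends at the Stokes and heat equations. So the linear problem is solvable by the method of continuity.

Let $Q_*$ be a mollification of $Q_0$. The system for $(v,Q-Q_*)$ has the above form. Its sources consist of terms $(F(Q)-F(Q_0))\na U$, terms quadratic in $(U,\na Q_0)$, terms $\ve^{-1}F(Q)J(Q)$, and a fixed element of $H^m$. In $L^2_tH^m$, terms of the first kind are bounded by $C\|Q-Q_0\|_{L^\infty_tH^{m+1}}\|U\|_{L^2_tH^{m+1}}$, and the others carry a factor $T^{1/4}$. Differences obey the corresponding bounds. On a small ball around a fixed function with the right initial value, both factors in the first bound are small when $T$ is small. The contraction principle gives existence and uniqueness.

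If neither alternative occurs, then $U_t$ and $Q_t$ belong to $L^2(0,T_\ve;H^{m-1})$. So $(v,Q-Q_0)$ has a limit in $X^m$ at $T_\ve$, and the solution can be continued.
\end{proof}

\section{The slow variables}

\subsection{Derivation of the Ericksen-Leslie system}

Let $(v,Q)$ solve \eqref{BE2} with $Q$ in a compact subset of $\CU$, and set
\begin{equation}\label{slowdef}
u^\ve=v+\Pd\Sigma(Q),\qquad q^\ve=\pi(Q).
\end{equation}
Since $J(Q)$ commutes with $Q$, we have $K_Q^*J(Q)=S_Q(J(Q))$. By \eqref{cancel}, all singular terms drop out and
\begin{equation}\label{slow}
u^\ve_t=\Pd\CT(v,Q),\qquad q^\ve_t=\CA(v,Q),
\end{equation}
where $\CT=\sigma+\Sigma'(Q)R$ and $\CA=\pi'(Q)R$. The next proposition is essentially the computation of \cite[Section 3.2]{WZZ}, with $L_4$ included.

\begin{proposition}\label{prop:EL}
Let $(u,\na n)\in L^\infty(0,T;H^1)$, $\na\cdot u=0$ and $q=s(n\otimes n-\frac13I)$. Then $(u,n)$ solves \eqref{EL}--\eqref{coef} if and only if
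\begin{equation}\label{limit}
u_t=\Pd\CT(u,q),\qquad q_t=\CA(u,q).
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=\Gamma\Pout_qR(u,q)$ and $M=\mu(q)+\lambda$. Normal tensors commute with $q$, so \eqref{onN} gives
\begin{equation}\label{AT}
\CA(u,q)=K_q\na u-u\cdot\na q-\Gamma^{-1}M,\qquad \CT(u,q)=\eta D+K_q^*M+\sigma^d-u\otimes u.
\end{equation}
At $Q=q$, the four terms multiplying $L_1,\dots,L_4$ in $2F_e$ are
\begin{gather*}
2s^2|\na n|^2,\qquad s^2\big((\na\cdot n)^2+|n\cdot\na n|^2\big),\\
s^2\big(\tr(\na n)^2+|n\cdot\na n|^2\big),\qquad 2s^3\big(|n\cdot\na n|^2-\tfrac13|\na n|^2\big).
\end{gather*}
Thus $F_e=E_F$. By the chain rule, $\sigma^d=\sigma^E$ and $h\cdot\zeta=-s\mu(q):(n\otimes\zeta+\zeta\otimes n)$ for $\zeta\perp n$.

The map $S_q$ is multiplication by $\frac13\xi(2+s)$ on $\BQ_n^{\rm in}$, by $\frac23\xi(1-s)(1+2s)$ on $\R q$, and by $\frac23\xi(1-s)$ on $\{X:Xn=0\}$. The second equation of \eqref{limit} says that
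\[
s(n\otimes N+N\otimes n)=\Pin_q\big(S_q(D)-\Gamma^{-1}\mu(q)\big).
\]
Pairing it with $n\otimes\zeta+\zeta\otimes n$ shows that it is equivalent to the director equation in \eqref{EL}. When it holds, $M=\Gamma S_q(D)-\Gamma s(n\otimes N+N\otimes n)$. Hence, modulo multiples of $I$,
\begin{align*}
S_q(M)&=\alpha_1(n\cdot Dn)n\otimes n+(\alpha_4-\eta)D+\tfrac12(\alpha_5+\alpha_6)(Dn\otimes n+n\otimes Dn)\\
&\quad+\tfrac12\gamma_2(N\otimes n+n\otimes N),\\
Mq-qM&=-\tfrac12\gamma_2(Dn\otimes n-n\otimes Dn)-\tfrac12\gamma_1(N\otimes n-n\otimes N).
\end{align*}
So $\eta D+K_q^*M=\sigma^L$ up to a pressure.
\end{proof}

\subsection{Stability of the Ericksen-Leslie system}

Each of $\mu,R,\CA,\CT,\lambda,M$ has the form $\Phi(v,Q)=F_1(Q)\na U+F_2(Q)[U,U]$. If $i\ge0$, $Q,Q_1$ are bounded, and $U,U_1$ are bounded in $H^{i+1}$, then
\begin{equation}\label{lip}
\|\Phi(v_1,Q_1)-\Phi(v,Q)\|_{H^i}\le C\|(v_1-v,Q_1-Q)\|_{X^{i+1}}.
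\end{equation}

\begin{lemma}\label{lem:stab}
Let $j\ge0$. Let $q,q_1$ take values in $\CN$, let $u,u_1$ be divergence free, and let $U=(u,\na q)$, $U_1=(u_1,\na q_1)$ belong to $L^\infty(0,T;H^{j+1})$. Suppose that $(u,q)$ solves \eqref{limit} and that
\[
\pa_tu_1=\Pd(\CT(u_1,q_1)+r_1),\qquad \pa_tq_1=\CA(u_1,q_1)+r_2,\qquad (r_1,r_2)=r^\flat+r^\sharp.
\]
Then $y=(u_1-u,q_1-q)$ satisfies
\[
\|y\|_{L^\infty_tX^j\cap L^2_tX^{j+1}}\le C\big(\|y(0)\|_{X^j}+\|r^\flat\|_{L^2_tH^j}+\|r^\sharp\|_{L^1_tH^{j+1}}\big),
\]
where $C$ depends only on $j$, the coefficients, and upper bounds for $T$ and the norms of $U,U_1$.
\end{lemma}

\begin{proof}
Write $y=(w,p)$ and $\omega=\|y\|_{X^j}^{1/2}\|y\|_{X^{j+1}}^{1/2}$. Let $\delta\Phi=\Phi(u_1,q_1)-\Phi(u,q)$. We denote by $e$ any sum of terms of the following two kinds, with coefficients smooth in $(q,q_1)$:
\begin{itemize}
\item a component of $(U,U_1)$ times a component of $(w,\na p)$;
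\item a component of $p$ times a first derivative of, or a quadratic term in, $(U,U_1)$.
\end{itemize}
Then $\|e\|_{H^j}\le C\omega$. For $j=0$ this follows from $\|(w,\na p)\|_{L^3}+\|p\|_{L^\infty}\le C\omega$, and for $j\ge1$ from \eqref{prod}. By \eqref{AT},
\begin{equation}\label{diff}
\begin{aligned}
w_t&=\Pd(\eta D(w)+K_q^*\delta M+e+r_1),& p_t&=\delta\CA+r_2,\\
\delta\CA&=K_q\na w-\Gamma^{-1}\delta M+e,& \delta M&=\CL_qp+\delta\lambda+e.
\end{aligned}
\end{equation}
The constraint gives
\begin{equation}\label{orth}
\Pin_q\delta\lambda=e,\qquad \Pout_q\delta\CA=e,\qquad \Pout_q\Delta p=e.
\end{equation}
The first two relations hold because $\lambda$ is normal and $\CA$ is tangent at their own base points. The third follows from $\Pout_q\Delta q=\pi''(q)[\pa_lq,\pa_lq]$ and the same identity for $q_1$.

Apply $\pa=\pa^\beta$ with $|\beta|\le j$. By \eqref{prod} and \eqref{lip}, the commutators with $K_q$, $K_q^*$, $\CL_q$ and the projections are at most $C\|y\|_{X^j}$ in $L^2$. So \eqref{diff} and \eqref{orth} hold for the differentiated quantities, with errors of $L^2$ norm at most $C\omega$. Splitting into tangent and normal parts, and using \eqref{lip}, we get
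\[
|\la\pa\delta\lambda,\pa\delta\CA\ra|+|\la\pa\delta\lambda,\Delta\pa p\ra|\le C\omega\|y\|_{X^{j+1}}.
\]
Testing the last equation of \eqref{diff} with $-\Delta\pa p$ and using \eqref{coer2} therefore gives
\begin{equation}\label{ell}
\|\na^2\pa p\|^2\le C\|\pa\delta M\|^2+C\omega\|y\|_{X^{j+1}}.
\end{equation}
Testing it with $\pa\delta\CA$ gives
\[
\la\CL_q\pa p,\pa\delta\CA\ra\le\la\pa\delta M,K_q\na\pa w\ra-\Gamma^{-1}\|\pa\delta M\|^2+C\omega\|y\|_{X^{j+1}}.
\]
The first term on the right cancels with the corresponding term in $\la\pa w,\pa w_t\ra$. Let
\[
E=\frac12\|p\|^2+\frac12\sum_{|\beta|\le j}\big(\|\pa^\beta w\|^2+\la A(q)\na\pa^\beta p,\na\pa^\beta p\ra\big),
\]
which is equivalent to $\|y\|_{X^j}^2$. The time derivative of $A(q)$ contributes at most $C\|q_t\|\|\na\pa p\|_{L^4}^2\le C\omega\|y\|_{X^{j+1}}$. Together with \eqref{ell}, we obtain for some $c_1>0$
\[
\frac{dE}{dt}+c_1\|y\|_{X^{j+1}}^2\le C\big(\omega+\|r^\flat\|_{H^j}\big)\|y\|_{X^{j+1}}+C\|r^\sharp\|_{H^{j+1}}E^{1/2}.
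\]
Young's and Gronwall's inequalities finish the proof.
\end{proof}

\section{Uniform estimates for the remainder}

\subsection{The system for the remainder}

We omit the superscript $\ve$. Recall that $\bQ=\phi_{t/\ve}(Q_0)$, and put
\begin{gather*}
P=Q-\bQ,\qquad \bar g=\ve^{-1}G(\bQ),\qquad \bar\ell=\ve^{-1}J(\bQ),\qquad \theta(t)=\ve^{-1}e^{-\gamma t/\ve},\\
g=\ve^{-1}G(Q)-\bar g,\qquad \ell=\ve^{-1}J(Q)-\bar\ell,\qquad \nu=\mu(Q)+\ell.
\end{gather*}
Then $\bQ_t=-\bar\ell/\Gamma$. By \eqref{layer} and the definition of $\theta$,
\begin{equation}\label{theta}
\|(\bar g,\bar\ell)\|_{H^{m+1}}\le C\theta,\qquad \|\na\bQ\|_{H^m}\le C,\qquad (t+\ve)\theta(t)+\int_0^\infty\theta\,dt\le C.
\end{equation}
Let $B=B_G$ be given by Lemma \ref{lem:B}. From \eqref{BE2}, $J=G'^*G$ and $G=BJ$ we obtain
\begin{align}
v_t&=\Pd\big(\eta D+K_Q^*\nu+K_Q^*\bar\ell+\sigma^d-v\otimes v\big),\label{r1}\\
P_t&=R-\Gamma^{-1}\ell=K_Q\na v-v\cdot\na Q-\Gamma^{-1}\nu,\label{r2}\\
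\ve g_t&=G'(Q)P_t-\Gamma^{-1}\big(G'(Q)-G'(\bQ)\big)\bar\ell,\label{r3}\\
\ell&=G'(Q)^*g+\big(G'(Q)-G'(\bQ)\big)^*\bar g,\label{r4}\\
g&=B(Q)\ell+\big(B(Q)-B(\bQ)\big)\bar\ell.\label{r5}
\end{align}

\begin{proposition}\label{prop:energy}
Let $\CK\subset\CU\cap\CO$ be compact. There is $\delta_0\in(0,1]$, depending only on $\CK$ and the coefficients, with the following property. Let $(v,Q)$ be an $H^m$ solution on $[0,T']$, where $T'\le T$, with data satisfying \eqref{data}. Suppose that for some $\Lambda>0$ and all $t\le T'$,
\begin{equation}\label{H}
Q(t,\cdot)\in\CK,\qquad \|U(t)\|\le\Lambda,\qquad \big\|(|U(t)|-\Lambda)_+\big\|_{L^3}\le\delta_0.
\end{equation}
Then for $t\le T'$,
\begin{gather*}
\|U\|_{H^m}^2+\|(g,\ell)\|_{H^{m-1}}^2+\ve\|g\|_{H^m}^2\le C,\qquad \|P\|_{H^{m-1}}+\|P\|_{H^m}^2\le Ct,\\
\int_0^{T'}\big(\|U\|_{H^{m+1}}^2+\|g\|_{H^m}^2+\ve\|g\|_{H^{m+1}}^2\big)\,dt\le C.
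\end{gather*}
The constant $C$ depends on $\CK,\Lambda,E_0,m,T$ and the coefficients, but not on $\ve$ or $T'$.
\end{proposition}

The rest of this section proves the proposition by induction on $m$. Thus, when $m\ge2$, we already know that $U$ is bounded in $L^\infty_tH^{m-1}\cap L^2_tH^m$. When $m=1$ we use instead the following consequence of \eqref{H}:
\begin{equation}\label{split}
\big\||U|f\big\|\le\delta_0\|f\|_{L^6}+\Lambda\|f\|.
\end{equation}
In both cases $F(Q,\bQ)$ is a multiplier on $H^i$ for $0\le i\le m$, with norm at most $C\|F\|_{C^m}$, and $\|U\otimes U\|_{H^{m-1}}\le C\|U\|_{H^m}$. We set
\[
Y(t)=1+\sup_{t'\le t}\|U(t')\|_{H^m}^2,
\]
so that $\|(R,\mu)\|_{H^{m-1}}^2\le CY$.

\subsection{A key lemma}

The next lemma controls the interaction with the layer. It is important that its bounds are linear in $Y$.

\begin{lemma}\label{lem:key}
We have
\begin{gather}
\|(g,\ell,\nu,P_t)\|_{H^{m-1}}^2\le CY,\qquad \|P\|_{H^{m-1}}^2\le Ct^2Y,\qquad \|P\|_{H^m}^2\le CtY,\label{key1}\\
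\big\|\big(F(Q)-F(\bQ)\big)(\bar g,\bar\ell)\big\|_{H^m}^2\le C\theta Y.\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be smooth on $\CU$. Differentiate $f(\phi_{(t-t')/\ve}(Q(t')))$ in $t'$, and use \eqref{semi} and \eqref{BE2}. This gives the Alekseev-Gr\"obner formula
\begin{equation}\label{AG}
f(Q(t))-f(\bQ(t))=\int_0^t(f\circ\phi_{(t-t')/\ve})'(Q(t'))\,R(t')\,dt'.
\end{equation}
If $f$ is the identity, the kernel is a bounded multiplier on $H^{m-1}$ by \eqref{decay}. Hence $\|P\|_{H^{m-1}}\le CtY^{1/2}$. If $f=G$ or $f=J$, the multiplier norm is at most $C\ve\theta(t-t')$. Hence $\|(g,\ell)\|_{H^{m-1}}\le CY^{1/2}$, and the bounds for $\nu$ and $P_t$ follow. Since $\|P\|_{H^{m+1}}\le CY^{1/2}$, interpolation completes \eqref{key1}.

Finally, $F(Q)-F(\bQ)=F_1(Q,\bQ)P$. By \eqref{theta}, the left side of \eqref{key2} is at most $C\theta^2\|P\|_{H^m}^2\le C\theta^2tY\le C\theta Y$.
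\end{proof}

\subsection{Uniform energy estimates}

In this subsection $\pa=\pa^\alpha$ with $|\alpha|=m$, and sums are over such $\alpha$. We introduce
\begin{align*}
\Ef&=\frac12\sum\big(\|\pa v\|^2+\la A(Q)\na\pa Q,\na\pa Q\ra+\ve\|\pa g\|^2\big),\\
\Ff&=\sum\big(\|\na\pa v\|^2+\|\pa\nu\|^2+\|\na^2\pa Q\|^2+\ve\|\na\pa g\|^2\big).
\end{align*}
Since $g(0)=0$, we have $\Ef(0)\le C$. By \eqref{coer} and \eqref{H}, $Y(t)\le C(1+\sup_{[0,t]}\Ef)$. The nonlinear terms will be measured by
\[
\rho=\begin{cases}\big\||U|V\big\|,\quad V=|\na U|+|U|^2+|g|+|\ell|,&m=1,\\ \|U\|_{H^m}Y^{1/2},&m\ge2.\end{cases}
\]
When $m=1$, the positive constants $C_*,c_*$ depend only on $\CK$ and the coefficients, and not on $\Lambda$ or $E_0$. When $m\ge2$ they may depend on the same quantities as $C$. We put $\ef^2=\rho^2+C\theta Y$ with a sufficiently large fixed $C$. The letter $e$ now denotes any function with $\|e\|\le C_*\ef$.

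\medskip
{\bf Step 1. The differentiated system.}
If $f$ is one of $\na U,g,\ell,\nu,P_t$, then
\begin{equation}\label{comm}
\|[\pa,F(Q)]f\|+\|\pa(F(Q)[U,U])\|+\big\||U||\na^mU|\big\|\le C_*\rho.
\end{equation}
For $m=1$ this is a pointwise estimate, because $|f|\le C_*V$. For $m\ge2$ it follows from \eqref{prod} and \eqref{key1}. Applying \eqref{comm} and \eqref{key2} to \eqref{r1}--\eqref{r5}, we get
\begin{align}
\pa v_t&=\Pd\big(\eta D(\pa v)+K_Q^*\pa\nu+e\big)+\Pd\pa(K_Q^*\bar\ell),\label{d1}\\
\pa P_t&=K_Q\na\pa v-\Gamma^{-1}\pa\nu+e,\label{d2}\\
\ve\pa g_t&=G'(Q)\pa P_t+e,\label{d3}\\
\pa\nu&=\CL_Q\pa Q+G'(Q)^*\pa g+e,\label{d4}\\
\pa g&=B(Q)\pa\ell+e,\qquad \pa\ell=\pa\nu-\CL_Q\pa Q+e.\notag
\end{align}
The last line and \eqref{d2} give
\begin{equation}\label{gl}
\|\pa(g,\ell)\|\le C_*\big(\|\pa\nu\|+\|\na^2\pa Q\|+\ef\big),\qquad \|\pa(g,\ell,P_t)\|\le C_*(\Ff^{1/2}+\ef).
\end{equation}

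\medskip
{\bf Step 2. The elliptic estimate.}
Test \eqref{d4} with $-\Delta\pa Q$. By \eqref{comm},
\[
G'(Q)\Delta\pa Q=\Delta\pa G(Q)+e=\ve\Delta\pa(g+\bar g)+e.
\]
The singular part has a good sign up to an integrable error:
\[
-\ve\la\pa g,\Delta\pa(g+\bar g)\ra\ge\frac\ve2\|\na\pa g\|^2-\frac\ve2\|\na\pa\bar g\|^2\ge\frac\ve2\|\na\pa g\|^2-C\theta.
\]
Using \eqref{coer2}, we find
\[
\frac{c_0}2\|\na^2\pa Q\|^2+\frac\ve2\|\na\pa g\|^2\le C_*\big(\|\pa\nu\|+\ef\big)\|\na^2\pa Q\|+C_*\ef\|\pa g\|+C_*\ef^2.
\]
By \eqref{gl} and Young's inequality,
\begin{equation}\label{F}
\Ff\le C_*\sum\big(\|\na\pa v\|^2+\|\pa\nu\|^2\big)+C_*\ef^2.
\end{equation}

\medskip
{\bf Step 3. The energy inequality.}
An $H^m$ solution satisfies $U\in L^2_tH^{m+1}$ and $U_t\in L^2_tH^{m-1}$, which justifies differentiating $\Ef$. Since $Q_t=P_t+\bQ_t$,
\[
\frac{d\Ef}{dt}=\sum\big(\la\pa v,\pa v_t\ra+\la\CL_Q\pa Q,\pa P_t\ra+\la\pa g,\ve\pa g_t\ra+I_1+I_2\big),
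\]
where
\begin{align*}
I_1&=\la A(Q)\na\pa Q,\na\pa\bQ_t\ra+\tfrac12\la A'(Q)[\bQ_t]\na\pa Q,\na\pa Q\ra,\\
I_2&=\tfrac12\la A'(Q)[P_t]\na\pa Q,\na\pa Q\ra.
\end{align*}
By \eqref{theta}, $|I_1|\le C\theta Y$. If $m\ge2$, then
\[
|I_2|\le C\|P_t\|_{L^6}\|\na^mU\|\|\na^mU\|_{L^3}\le C\rho(\Ff^{1/2}+\rho).
\]
If $m=1$, we move one derivative off the last factor of $I_2$ and get
\[
|I_2|\le C_*\int|U|\big(|\na P_t||\na U|+|P_t||\na^2U|+|U||P_t||\na U|\big)dx\le C_*\rho(\Ff^{1/2}+\ef).
\]
By \eqref{d2}--\eqref{d4} and \eqref{gl},
\begin{align*}
\la\CL_Q\pa Q,\pa P_t\ra+\la\pa g,\ve\pa g_t\ra&=\la\pa\nu,\pa P_t\ra+\la e,\pa P_t\ra+\la\pa g,e\ra\\
&\le\la\pa\nu,K_Q\na\pa v\ra-\Gamma^{-1}\|\pa\nu\|^2+C_*\ef(\Ff^{1/2}+\ef).
\end{align*}
The Moser estimate, \eqref{prod} and \eqref{theta} give $\|K_Q^*\bar\ell\|_{H^{m+1}}\le C\theta Y^{1/2}$. So \eqref{d1} yields
\[
\la\pa v,\pa v_t\ra\le-\frac\eta2\|\na\pa v\|^2-\la\pa\nu,K_Q\na\pa v\ra+C_*\ef\,\Ff^{1/2}+C\theta Y.
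\]
The terms containing $K_Q$ cancel, whatever the value of $\xi$. Using \eqref{F} and Young's inequality, we arrive at
\begin{equation}\label{E}
\frac{d\Ef}{dt}+c_*\Ff\le C_*\rho^2+C\theta Y.
\end{equation}

\medskip
{\bf Step 4. Closing the estimate.}
Let $m=1$. We have $\|V\|^2\le CY$ by \eqref{key1}. Sobolev's inequality, the bound $\|\na|U|^2\|\le2\rho$ and \eqref{gl} give $\|V\|_{L^6}\le C_*(\Ff^{1/2}+\ef)$. Hence \eqref{split} implies
\[
\rho^2\le C_*\delta_0^2(\Ff+\rho^2)+C(1+\theta)Y.
\]
We now fix $\delta_0$, depending only on $C_*$ and $c_*$, so small that the first term can be absorbed here and in \eqref{E}. Then
\begin{equation}\label{gron}
\frac{d\Ef}{dt}+\frac{c_*}2\Ff\le C\Theta Y,
\end{equation}
with $\Theta=1+\theta$. If $m\ge2$, then \eqref{E} gives \eqref{gron} with $\Theta=\theta+\|U\|_{H^m}^2$. In either case $\int_0^{T'}\Theta\,dt\le C$. Gronwall's inequality bounds $\Ef$, $Y$ and $\int\Ff\,dt$, and hence also $\int\ef^2dt$. The remaining assertions of Proposition \ref{prop:energy} follow from \eqref{key1} and \eqref{gl}. \qed

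\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a compact neighborhood $\CK\subset\CU\cap\CO$ of $\CK_0$, and let $\delta_0$ be as in Proposition \ref{prop:energy}. We keep the superscript $\ve$ only on the slow variables \eqref{slowdef}.

\medskip
{\bf Step 1. The error estimate.}
Suppose that $(v,Q)$ is an $H^m$ solution satisfying \eqref{H} on $[0,T']$, and that $(u,\na q)\in L^\infty(0,T;H^{j+1})$. The latter is automatic if $j=0$. We prove \eqref{rate} on $[0,T']$, with a constant depending on $\Lambda$.

Let $Z(Q)=Q-\pi(Q)$. By Lemma \ref{lem:B}, $\Sigma=B_1G$ and $Z=B_2G$ with smooth $B_1,B_2$. Therefore $(v,Q)=(u^\ve,q^\ve)+z^\sharp+z^\flat$, where
\[
z^\sharp=\ve\big(-\Pd(B_1(Q)\bar g),\,B_2(Q)\bar g\big),\qquad z^\flat=\ve\big(-\Pd(B_1(Q)g),\,B_2(Q)g\big).
\]
By Proposition \ref{prop:energy}, $(u^\ve,\na q^\ve)$ is bounded in $H^m$, and
\[
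\|z^\sharp\|_{X^m}\le Ce^{-\gamma t/\ve},\qquad \|z^\flat\|_{X^i}\le C\ve\|g\|_{H^{i+1}}\quad(0\le i\le m).
\]
Put $\Phi=(\CT,\CA)$. By \eqref{slow}, Lemma \ref{lem:stab} applies to $(u_1,q_1)=(u^\ve,q^\ve)$ with the residual $r=\Phi(v,Q)-\Phi(u^\ve,q^\ve)$.

If $m=1$, take $r^\flat=r$ and $r^\sharp=0$. By \eqref{lip} and Proposition \ref{prop:energy},
\[
\|r\|_{L^2_tL^2}\le C\|e^{-\gamma t/\ve}\|_{L^2_t}+C\ve\|g\|_{L^2_tH^2}\le C\sqrt\ve.
\]
If $m\ge2$, take $r^\sharp=\Phi((u^\ve,q^\ve)+z^\sharp)-\Phi(u^\ve,q^\ve)$ and $r^\flat=r-r^\sharp$. Then
\[
\|r^\sharp\|_{L^1_tH^{m-1}}\le C\|z^\sharp\|_{L^1_tX^m}\le C\ve,\qquad
\|r^\flat\|_{L^2_tH^{m-2}}\le C\ve\|g\|_{L^2_tH^m}\le C\ve.
\]
So $(u^\ve-u,q^\ve-q)$ satisfies the bound in \eqref{rate}. It differs from $(v-\tv,Q-\tQ)$ by
\[
z=\big(-\Pd(\Sigma(Q)-\Sigma(\bQ)),\ Z(Q)-Z(\bQ)\big).
\]
We have $\Sigma(Q)-\Sigma(\bQ)=\ve B_1(Q)g+\ve(B_1(Q)-B_1(\bQ))\bar g$, and likewise for $Z$. Hence
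\[
\|z\|_{X^i}\le C\ve\|g\|_{H^{i+1}}+Ce^{-\gamma t/\ve}\|P\|_{H^{i+1}},\qquad 0\le i\le m.
\]
The norms of $P$ in $H^{m-1}$, $H^m$ and $H^{m+1}$ are at most $Ct$, $C\sqrt t$ and $C$ respectively. Together with the bounds on $g$, this shows that the norm of $z$ in $L^\infty_tX^j\cap L^2_tX^{j+1}$ is $O(\sqrt\ve)$ if $m=1$, and $O(\ve)$ if $m\ge2$. This proves \eqref{rate} on $[0,T']$.

\medskip
{\bf Step 2. The continuity argument.}
The hypotheses for any $m$ imply those for $m=1$, so we first consider the $H^1$ solution. By \eqref{data} and \eqref{layer}, $U(0)$ and $\widetilde U(t)=(\tv,\na\tQ)(t)$ are bounded in $H^1$, uniformly in $\ve$ and $t$. Since
\[
\|(|f|-\Lambda)_+\|_{L^3}^3\le\Lambda^{-3}\|f\|_{L^6}^6,
\]
we can fix $\Lambda$ so that $\|f\|\le\Lambda/2$ and $\|(|f|-\Lambda)_+\|_{L^3}\le\delta_0/2$ for each of these functions $f$. In particular \eqref{H} holds for a short time.

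Since $q_t\in L^\infty_tL^2$, interpolation gives $\|q(t)-q(0)\|_{L^\infty}\le Ct^{1/4}$. Similarly $\|\pi(Q_0)-q(0)\|_{L^\infty}\le Cd_\ve^{1/2}$. Now $\tQ-\bQ=q-\pi(Q_0)$ and $\tQ-q=Z(\bQ)$, and both $\bQ$ and $q$ take values in $\CK_0$. Thus
\[
\dist(\tQ,\CK_0)\le C\min\big\{t^{1/4}+d_\ve^{1/2},\,e^{-\gamma t/\ve}\big\},
\]
which tends to zero uniformly in $t$ as $\ve\to0$.

On any interval $[0,T']\subset[0,T]$ where \eqref{H} holds, we interpolate between Step 1 and Proposition \ref{prop:energy} to get
\[
\|U-\widetilde U\|_{L^2\cap L^3}+\|Q-\tQ\|_{L^\infty}\le C(d_\ve+\sqrt\ve)^{1/2}.
\]
So for $\ve<\ve_0$, with $\ve_0$ independent of $T'$, both inequalities in \eqref{H} are strict and $Q$ stays in a fixed compact subset of the interior of $\CK$. By continuity, \eqref{H} holds on $[0,T]\cap[0,T_\ve)$. Proposition \ref{prop:energy} and Lemma \ref{lem:local} then give $T_\ve>T$. This proves \eqref{bound} and \eqref{rate} for $m=1$.

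For $m\ge2$, the $H^m$ solution coincides with the $H^1$ solution as long as it exists, so it satisfies \eqref{H}. By Proposition \ref{prop:energy} and Lemma \ref{lem:local}, it exists on $[0,T]$ and obeys \eqref{bound}. Letting $\ve\to0$ shows that $(u,\na q)\in L^\infty(0,T;H^m)$. Step 1 now gives \eqref{rate}.

\medskip
{\bf Step 3. Smooth convergence for positive times.}
Suppose that $U$ is bounded in $L^2(t_1,T;H^{i+1})$ uniformly in $\ve$, for every $t_1>0$. This is true for $i=m$. Then for small $t_1$ there is a time in $(t_1,2t_1)$, depending on $\ve$, at which $\|U\|_{H^{i+1}}\le C$. Also $\|\dist(Q,\CN)\|\le\|Z(Q)\|\le C$ at all times. Proposition \ref{prop:energy} requires no preparation of the data, so we may apply it and Lemma \ref{lem:local} from that time, with $i+1$ in place of $m$. This bounds $U$ in $L^\infty(2t_1,T;H^{i+1})\cap L^2(2t_1,T;H^{i+2})$. By induction, all Sobolev norms of $U$ are uniformly bounded away from $t=0$.

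For the time derivatives, we use \eqref{AG} on $[t-t_1,t]$ with $t\ge2t_1$:
\[
\frac{J(Q(t))}\ve=\frac{(J\circ\phi_{t_1/\ve})(Q(t-t_1))}\ve+\int_0^{t_1/\ve}(J\circ\phi_\tau)'(Q(t-\ve\tau))R(t-\ve\tau)\,d\tau.
\]
Suppose that the time derivatives of $(v,Q)$ of orders $1,\dots,i$ are uniformly bounded in every Sobolev norm away from $t=0$, where $i\ge0$. Differentiating this formula $i$ times and using \eqref{decay}, we get the same bounds for $\ve^{-1}\pa_t^iJ(Q)$. By \eqref{BE2}, they then hold for $\pa_t^{i+1}(v,Q)$. So all derivatives are bounded on $[t_0,T]\times\R^3$, and interpolation with \eqref{rate} gives the last assertion of the theorem. \qed

\subsection{Existence of the limit solution}

\begin{proposition}\label{prop:exist}
Assume \eqref{ass}. Let $(u_0,\na n_0)\in H^1$ with $\na\cdot u_0=0$ and $|n_0|=1$. Then there is a unique strong solution with these data on an interval $[0,T_0]$. The time $T_0>0$ depends only on the coefficients and an upper bound for $\|(u_0,\na n_0)\|_{H^1}$.
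\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab}. For existence, solve \eqref{BE} with the data $u_0$ and $q_0=s(n_0\otimes n_0-\frac13I)$. Then $\bQ=q_0$ and $\bar g=\bar\ell=0$. Let $\CK\subset\CU\cap\CO$ be a compact neighborhood of $\CN$, and choose $\Lambda$ for $U(0)$ as in Step 2 above. As long as $t\le1$ and \eqref{H} holds, Proposition \ref{prop:energy} and \eqref{r1}--\eqref{r2} give
\[
\|U\|_{H^1}+\|v_t\|_{H^{-1}}+\|Q_t\|+\ve^{-1/2}\|G(Q)\|_{H^1}\le C.
\]
Hence $\|U(t)-U(0)\|_{L^2\cap L^3}+\|Q(t)-q_0\|_{L^\infty}\le Ct^{1/4}$. So the solution exists and satisfies \eqref{H} up to a time $T_0$ independent of $\ve$.

Along a subsequence, $(v,Q)$ converges in $C([0,T_0];L^2_{\rm loc}\times H^1_{\rm loc})$ to a pair $(u,q)$, $Q$ converges locally uniformly, and $U$ converges weakly-$*$ in $L^\infty_tH^1$. Since $G(Q)\to0$ in $H^1$, the slow variables have the same limit, and $q\in\CN$. The expressions $\CT$ and $\CA$ are linear in $\na U$ and quadratic in $U$, so we can pass to the limit in \eqref{slow} and obtain \eqref{limit}. As $[0,T_0]\times\R^3$ is simply connected, $q$ lifts to a director $n$ with $n(0)=n_0$. Proposition \ref{prop:EL} completes the proof.
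\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

Fix $e\in\mathbb S^2$ and let $E=e\otimes e-\frac13I$. For $r\in\R$,
\[
J(rE)=\chi(r)E,\quad \chi(r)=-ar-\tfrac b3r^2+\tfrac{2c}3r^3,\qquad S_{rE}(E)=\tfrac23\xi(1-r)(1+2r)E.
\]

(i) For $r$ near $s$, a change of variables in \eqref{Sigma} gives
\[
\Sigma(rE)=\psi(r)E,\qquad \psi(r)=\frac{2\xi\Gamma}3\int_s^r(1-z)(1+2z)\,dz.
\]
Take $v_0=0$ and $Q_0=r(x)E$, where $r-s\in C_c^\infty$ is small and not identically zero. Then $\pi(Q_0)=sE$, and $\psi(r)\not\equiv0$ because $\psi$ is a nonzero polynomial. The limit starts from $u(0)=\mathbb P\big(e\,(e\cdot\na)\psi(r)\big)$. The symbol of the operator acting on $\psi(r)$ is nonzero almost everywhere, so $u(0)\ne0$. Since $u$ is continuous in $L^2$ and $v^\ve(t)\to u(t)$ for $t>0$, the claim follows.

(ii) Here $\tQ^\ve=q$ and $d_\ve=0$. By \eqref{BE2} and Theorem \ref{thm:main},
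\[
\ve^{-1}J(Q^\ve)=\Gamma\big(R(v^\ve,Q^\ve)-Q^\ve_t\big)\to\Gamma\big(R(u,q)-q_t\big)=\lambda
\]
in distributions, with $\lambda$ as in Proposition \ref{prop:EL}. Since $|J(Q^\ve)|\le C|Q^\ve-q|$, it suffices to show that $\lambda\not\equiv0$. By \eqref{bound} with $m=2$, $\lambda$ is continuous in time with values in $L^2$. Moreover $\lambda(0)=-\Pout_{Q_0}\mu(Q_0)$, and $Q_0$ is normal to $\CN$ at $Q_0$. Therefore, by \eqref{coer},
\[
\int\lambda(0):Q_0\,dx=-\int\mu(Q_0):Q_0\,dx=-\la A\na Q_0,\na Q_0\ra<0.
\]

(iii) If $r(t,\cdot)$ is radial and $\Gamma r_t=L_1\Delta r-\ve^{-1}\chi(r)$, then $(0,rE)$ solves \eqref{BE}. Indeed, $H$ commutes with $Q$, and $\na\cdot\sigma^d$ is a radial vector field, hence a gradient. Take
\[
r(0,x)=s+\ve^{1/4}f_0(x/\sqrt\ve),
\]
with $f_0\in C_c^\infty$ radial, small and nonzero. Then \eqref{data} holds with $m=1$, and $d_\ve=0$ for $(u,n)=(0,e)$. Write $r=s+\ve^{1/4}f^\ve(t/\ve,x/\sqrt\ve)$. Then
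\[
\Gamma f^\ve_\tau=L_1\Delta f^\ve-\ve^{-1/4}\chi(s+\ve^{1/4}f^\ve),\qquad f^\ve(0)=f_0.
\]
The last term differs from $-\chi'(s)f^\ve$ by quadratic and cubic terms with coefficients $O(\ve^{1/4})$. By Duhamel's formula in the algebra $H^2$, $f^\ve(1)\to e^{-\chi'(s)/\Gamma}e^{L_1\Delta/\Gamma}f_0$ in $H^2$. The profile $\tQ^\ve=\bQ^\ve$ is described by the same equation without the Laplacian. Undoing the scaling, we find
\[
\ve^{-1/2}\|\na(Q^\ve-\tQ^\ve)(\ve)\|\to\sqrt{\tfrac23}\,e^{-\chi'(s)/\Gamma}\big\|\na(e^{L_1\Delta/\Gamma}f_0-f_0)\big\|>0.
\]
This completes the proof. \qed

\end{document}
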